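\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\CT}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{The optimal radius in Schmeisser's conjecture near the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmeisser's conjecture of 1977, recently proved by Zhang, states that
if the zeros of a polynomial lie in the closed unit disk, then each
point $\xi$ of their convex hull is within distance one of a critical
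point. We replace the radius one by $1-c|\xi|^2(1-|\xi|)$, with an
absolute constant $c>0$, and show that this gain has the correct order.
For all $|\xi|$ in a fixed interval $[t_0,1]$ we determine exactly the
smallest radius that works in every degree. It is also the optimal
radius in Sendov's conjecture, and its slope at $|\xi|=1$ is
$1-4/(3\sqrt3)\approx0.2302$. This identifies the sharp constant in
Miller's quadratic refinement near the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

Sendov's conjecture dates from 1958 and was proved by Mazur~\cite{Maz26};
see also Tao~\cite{Tao22,Tao26}. To state it, let $\PP$ be the set of
monic polynomials of degree $n\ge2$ with no zeros outside the closed
unit disk, and put
\[
d_p(\xi):=\min_{p'(\zeta)=0}|\xi-\zeta|.
\]
The conjecture says that $d_p(\xi)\le1$ whenever $p\in\PP$ and
$p(\xi)=0$. Schmeisser~\cite{Sch77} asked for the same bound on the
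convex hull $H(p)$ of the zeros, and Zhang~\cite{Zha26} has now
obtained it by a computer-assisted argument.

\begin{thm}[Zhang]\label{thm:zhang}
If $p\in\PP$ and $\xi\in H(p)$, then $d_p(\xi)\le1$.
\end{thm}

We ask for the best radius as a function of $t=|\xi|$. By rotation,
this is the first of the two functions
\[
R(t):=\sup\{d_p(t):p\in\PP,\ t\in H(p)\},\qquad
R_0(t):=\sup\{d_p(t):p\in\PP,\ p(t)=0\}.
\]
Both suprema run over all degrees, and $R_0\le R\le1$.
Miller~\cite{Mil25} conjectured that $R_0(t)\le1-ct(1-t)$ for some
$c>0$, and his experiments suggested $c\approx0.233$.
Borrego-Morell~\cite{Bor26} proved that a positive $c$ exists, without
obtaining a value. Table~\ref{tab:known} lists the closest earlier
results.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{6.4cm}|c|}
\hline
Upper bound & Hypotheses & Reference\\
\hline
$1$ & $\xi\in H(p)$ & Zhang \cite{Zha26}\\
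$\sqrt{1-t^2}$ & $\xi\in H(p')$ & Zhang \cite{Zha26a}\\
\hline
$1-\frac3{10}t(1-t)$ & $p(\xi)=0$, and $t$ is near $1$ in terms of $n$
 & Miller \cite{Mil05,Mil25}\\
$1-ct(1-t)$ & $p(\xi)=0$; $c>0$ is unspecified
 & Borrego-Morell \cite{Bor26}\\
$1-\frac t2+o(t)$ & $p(\xi)=0$ and $t\to0$
 & Borrego-Morell \cite{Bor26}\\
\hline
\end{tabular}
\caption{Earlier bounds for $d_p(\xi)$, where $t=|\xi|$.}
\label{tab:known}
\end{table}

Consider a triangle with sides $r,1,t$, and let $\alpha,\beta,\gamma$
be the respective opposite angles. For $t$ near $1$, the equation
\begin{equation}\label{eq:rstar}
\log\frac1r=I(t,r):=\int_0^\infty
\frac{\sinh(\alpha y)\,\sinh((\alpha-\gamma)y)}
     {y\,\sinh(\pi y)\,\cosh((\alpha+\beta)y)}\dd y
\end{equation}
has a unique solution $r=r_*(t)$ near $1$; see Lemma~\ref{lem:rstar}.
Set
\[
c_*:=1-\frac4{3\sqrt3}\approx0.2302.
\]

\begin{thm}\label{thm:main}
There are absolute constants $c>0$ and $t_0<1$ with the following
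properties.
\begin{enumerate}
\item[(i)] For every $p\in\PP$ and every $\xi\in H(p)$,
\[
d_p(\xi)\le1-c|\xi|^2(1-|\xi|).
\]
\item[(ii)] For $t_0\le t<1$,
\[
R(t)=R_0(t)=r_*(t)=1-c_*(1-t)+O\bigl((1-t)^2\bigr),
\]
and neither supremum is attained.
\item[(iii)] As $t\to0$, we have $R(t)=1-t^2/2+o(t^2)$ and
$R_0(t)=1-t+o(t)$.
\end{enumerate}
\end{thm}

Thus $1-R(t)$ is comparable to $t^2(1-t)$ on all of $[0,1]$. In
particular, Miller's inequality fails on the convex hull near the
origin, whatever positive constant is used. Near the unit circle it
does extend to the convex hull, and we obtain its best constant.

\begin{cor}\label{cor:miller}
There is an absolute constant $t_0<1$ such that
\[
d_p(\xi)\le1-c_*|\xi|(1-|\xi|)
\qquad(p\in\PP,\ \xi\in H(p),\ |\xi|\ge t_0).
\]
For no $t_0<1$ can $c_*$ be increased, even if $\xi$ is required to be
a zero of $p$.
\end{cor}

\begin{rem}
By Corollary~\ref{cor:miller}, the constant in Miller's conjecture is
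at most $c_*$, which is slightly below his experimental value. We
expect that $R_0(t)\le1-c_*t(1-t)$ on all of $[0,1]$, but we prove this
only near the two endpoints. We do not determine $R(t)$ exactly for
$0<t<t_0$, and our compactness arguments give no numerical values for
$c$ and $t_0$.
\end{rem}

Parts (ii) and (iii) do not depend on Theorem~\ref{thm:zhang} or on any
machine computation. The computer-assisted part of \cite{Zha26} enters
only in part (i), through Lemma~\ref{lem:strict}.

\subsection{Notation}
We write $m=n-1$ and $\eps=1-t$. The critical points of $p$, with
multiplicity, are $\zeta_1,\dots,\zeta_m$, and their mean $b$ is also
the mean of the zeros. At a simple zero $a$ we put, as in \cite{Zha26},
\[
q_j=\frac1{a-\zeta_j},\qquad
\mu=\frac1m\sum_jq_j,\qquad
s=\frac1m\sum_j|q_j|^2,\qquad
\Delta=\frac1m\sum_j(1-|\zeta_j|^2)|q_j|^2,
\]
\[
w=a-\frac{\overline\mu}s=\frac1{ms}\sum_j|q_j|^2\zeta_j,\qquad
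u=\frac{|\mu|^2}s=|\mu||a-w|=s|a-w|^2\le1.
\]
The potential of a measure $\chi$ is
$U^\chi(z)=\int\log|z-\zeta|\dd\chi(\zeta)$. The letters $c,C$ denote
positive constants that may change from line to line. When we argue
along a sequence of polynomials, we suppress the index, pass freely to
subsequences, and discard finitely many terms.

\subsection{High-level description of the proof}
We outline part (ii). Suppose that $t\in H(p)$ and
$d_p(t)\ge r=r_*(t)$. The critical points then lie in the lune
\[
L=\{\zeta:|\zeta|\le1,\ |\zeta-t|\ge r\},
\]
which is bounded by an arc $\Sigma$ of the unit circle and an arc
$\Gamma$ of the circle $|\zeta-t|=r$.

\medskip\noindent
$\bullet$\enspace\textbf{Step I. Two extremal measures.}
Equation \eqref{eq:rstar} is the condition under which a certain
measure $\nu$ on $\Sigma$ has potential $\log r$ on $\Gamma$, and a
certain measure $\lambda$ on $\Gamma$ has potential $\log r$ on
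$\Sigma$. Discretizing $\lambda$ gives $R_0\ge r_*$. The measure $\nu$
gives $\int\log|p'/n|\dd\nu\le m\log r$.

\medskip\noindent
$\bullet$\enspace\textbf{Step II. A lower bound for the constant term.}
When $n\to\infty$ and $t\to1$, most critical points tend to the origin.
We deduce that $\log|p(0)|\ge m\log r+(1-4c_*+o(1))\eps$. The last term
is positive because $c_*<1/4$.

\medskip\noindent
$\bullet$\enspace\textbf{Step III. An upper bound for the constant term.}
On most of $\Sigma$ we have $n|p(0)|\le(1+o(\eps))|p'|$. This can fail
near the corners of $L$. There we either integrate along a short
segment or find an interior point where $p'$ is large. A comparison in
a sector, together with a small perturbation of $\nu$, pays for the
resulting errors. We obtain $\log|p(0)|\le m\log r+o(\eps)$, which
contradicts Step~II. No relation between $n$ and $\eps$ is assumed.

\medskip\noindent
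$\bullet$\enspace\textbf{Step IV. Bounded degrees.}
In each fixed degree Miller's estimate applies, and it suffices because
$3/10>c_*$.

\subsection{Organization of the paper}
Section~\ref{sec:measures} contains Step~I and all the examples.
Section~\ref{sec:limits} studies limits in large degree and proves the
upper bounds in part (iii). Section~\ref{sec:corner} prepares the
corner estimates. Section~\ref{sec:exclusion} contains Steps~II--IV and
the proof of Theorem~\ref{thm:main}.

\section{Two extremal measures on a lune}\label{sec:measures}

Put $h=\alpha+\beta=\pi-\gamma$ and $\kappa=\pi/(2h)$.

\begin{lem}[The function $r_*$]\label{lem:rstar}
Near $(t,r)=(1,1)$, equation \eqref{eq:rstar} defines an analytic
function $r_*(t)=1-c_*\eps+O(\eps^2)$. For small $\eps\ge0$, we have
$r_*(t)\le1-c_*t(1-t)$.
\end{lem}

\begin{proof}
We have $I=(\alpha-\gamma)I_1+O(|\alpha-\gamma|^3)$, where
\[
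I_1=\int_0^\infty\frac{\sinh\alpha y}{\sinh\pi y\cosh hy}\dd y,
\qquad
\tan\frac{\alpha-\gamma}2=\frac{r-t}{r+t}\cot\frac\beta2
\]
by the law of tangents. At $t=r=1$ all angles are $\pi/3$, and $I_1$
equals
\[
I_0=\frac3{2\pi}\int_0^\infty\frac{\dd x}{(2\cosh x+1)\cosh x}
=\frac34-\frac1{\sqrt3}.
\]
Since $\sqrt3I_0=c_*/(1-c_*)$, the linearization of \eqref{eq:rstar} is
$(1-c_*)(1-r)=c_*(r-t)$. The implicit function theorem gives the first
assertion.

For the second, we omit terms $O(\eps^2)$. The law of cosines gives
$\alpha=\pi/3+(1-2c_*)\eps/\sqrt3$ and
$\beta=\pi/3+(1+c_*)\eps/\sqrt3$. The substitution $x=hy$ shows that
$hI_1$ increases with $\alpha$ and with $h$. Hence
\[
I_1\ge\frac{2\pi}{3h}I_0\ge\Bigl(1-\frac\eps2\Bigr)I_0,\qquad
\alpha-\gamma=\sqrt3(r-t)\Bigl(1-\frac{1+c_*}6\eps\Bigr),\qquad
1-r=\Bigl(1-\frac{c_*}2\eps\Bigr)I,
\]
the omitted terms being inside the parentheses. The three coefficients
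of $\eps$ sum to less than one. Thus $(1-c_*)(1-r)\ge c_*t(r-t)$ for
small $\eps$, and this implies $1-r\ge c_*t(1-t)$.
\end{proof}

In all statements about $L$, we take $t<1$ close to $1$ and $r=r_*(t)$.
Then $t<r<1$, so $\gamma<\alpha<\beta$, $\gamma<\pi/3$, and
$0.74<\kappa<3/4$. The corners of $L$ are $P=\ee^{i\alpha}$ and
$\overline P$. The involution
\[
T(z)=\frac{P-z}{1-Pz}
\]
maps the unit disk onto the upper half-plane, and $P,0,\overline P$ to
$0,P,\infty$. It maps $L$ onto the sector $0\le\arg Z\le\gamma$, and
$\Sigma$ onto the positive axis. Conjugation of $z$ corresponds to
$Z\mapsto1/\overline Z$. We identify measures on $\Sigma$ with measures
in the variable $\rho=T(z)>0$. Note that
\begin{equation}\label{eq:T}
|T(Z)-T(W)|=\frac{2\sin\alpha\,|Z-W|}{|Z-\overline P||W-\overline P|}.
\end{equation}

Write $\CT[F](x)=\int_0^\infty F(y)\cos xy\dd y$, so that
$\CT[F_1F_2]=\pi^{-1}\CT[F_1]*\CT[F_2]$. We use the classical integrals
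\begin{align}
\CT\Bigl[\frac{\sinh\theta y}{\sinh\pi y}\Bigr](x)
&=\frac{\sin\theta}{2(\cosh x+\cos\theta)},
&&0<\theta<\pi,\label{eq:F1}\\
\Pi_\theta(x):=\frac1\pi\CT\Bigl[\frac{\cosh\theta y}{\cosh hy}\Bigr](x)
&=\frac{\cos\kappa\theta\,\cosh\kappa x}
       {h(\cosh2\kappa x+\cos2\kappa\theta)},
&&0\le\theta<h,\label{eq:F2}\\
k_\theta(x):=\tfrac12\log(2\cosh x-2\cos\theta)
&=\log2+\int_0^\infty
\frac{1-\cosh((\pi-\theta)y)\cos xy}{y\sinh\pi y}\dd y,
&&0<\theta<2\pi.\label{eq:F3}
\end{align}
Each $\Pi_\theta$ is an even probability density. Let $\nu$ be the
image of $\Pi_\beta(x)\dd x$ under $x\mapsto T(\ee^x)$, and let
$\lambda$ be the image of $\Pi_{\pi-\alpha}(x)\dd x$ under
$x\mapsto T(\ee^{x+i\gamma})$. Here $\pi-\alpha<h$ because
$\gamma<\alpha$. These are probability measures on $\Sigma$ and
$\Gamma$, invariant under conjugation. Their densities are square
integrable in arc length, so their potentials are continuous. With
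$\nu_0=h^{-1}\cos\kappa\beta$, we have
\begin{equation}\label{eq:density}
\frac{\dd\nu}{\dd\rho}=\nu_0\rho^{\kappa-1}
\frac{1+\rho^{2\kappa}}
     {1+2\rho^{2\kappa}\cos2\kappa\beta+\rho^{4\kappa}}.
\end{equation}

\begin{lem}[The two potentials]\label{lem:potentials}
Put $\phi(Z):=\log r-U^\nu(T(Z))$.
\begin{enumerate}
\item[(a)] We have $\phi=0$ for $\arg Z=\gamma$ and $\phi>0$ for
$0\le\arg Z<\gamma$. As $t\to1$, $\phi$ stays bounded away from zero on
each compact subset of $\{Z\ne0:0\le\arg Z<\pi/3\}$.
\item[(b)] We have $U^\lambda\ge\log r$ on the unit circle.
\item[(c)] The gradient of $U^\lambda$ does not vanish in the disk
$|z-t|<r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=\ee^{x+i\theta}$ and $W=\ee^{x'+i\theta'}$ with
$\theta,\theta'\in[0,\pi]$. By \eqref{eq:T}, $\log|T(Z)-T(W)|$ is the
sum of $k_{|\theta-\theta'|}(x-x')-k_{\theta+\alpha}(x)$ and a function
of $W$. Integrate against $\Pi_\vartheta(x')\dd x'$, using
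\eqref{eq:F2} and \eqref{eq:F3}. Up to an additive constant, the
resulting potential is
\begin{equation}\label{eq:potential}
\CT\Bigl[\frac{D_\theta(y)}{y\sinh\pi y\cosh hy}\Bigr](x),\qquad
D_\theta=\cosh((\pi-\theta-\alpha)y)\cosh hy
-\cosh((\pi-|\theta-\theta'|)y)\cosh\vartheta y.
\end{equation}
The case $\theta=\theta'$ follows by continuity.

For $\nu$ we have $\theta'=0$ and $\vartheta=\beta$, so
$D_\theta=\sinh\alpha y\sinh((\theta-\gamma)y)$. The origin corresponds
to $(x,\theta)=(0,\alpha)$, and $U^\nu(0)=0$. The constant is therefore
$-I=\log r$, and
\[
\phi(\ee^{x+i\theta})=\int_0^{\gamma-\theta}
\CT\Bigl[\frac{\sinh\alpha y}{\sinh\pi y}\cdot
\frac{\cosh\psi y}{\cosh hy}\Bigr](x)\dd\psi,
\qquad0\le\theta\le\gamma.
\]
By \eqref{eq:F1} and \eqref{eq:F2}, the integrand is positive and
depends continuously on the angles, including at $t=1$. This
proves~(a).

For $\lambda$ we have $\theta'=\gamma$ and $\vartheta=\pi-\alpha$, so
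$D_0=0$. Hence $U^\lambda$ is constant on $\Sigma$, with value
$\int U^\lambda\dd\nu=\int U^\nu\dd\lambda=\log r$. Moreover,
\[
D_\pi=\sinh\pi y\sinh((\alpha-\gamma)y),\qquad
D_\gamma=-\sinh\gamma y\,
\bigl[2\sinh((\pi-\alpha)y)\cosh hy+\sinh((\alpha-\gamma)y)\bigr].
\]
Let $V(y)=\sinh((\alpha-\gamma)y)/(y\cosh hy)$. Integrating
\eqref{eq:F2} in $\theta$ gives
\[
\CT[V](x)=\frac12\log
\frac{\cosh\kappa x+\sin\kappa(\alpha-\gamma)}
     {\cosh\kappa x-\sin\kappa(\alpha-\gamma)},
\]
which is positive and decreases with $|x|$. On the part of the unit
circle outside $\Sigma$ we have $U^\lambda=\log r+\CT[V]$, proving (b).

On $\Gamma$ we have $\log|z|=k_{\alpha-\gamma}(x)-k_{\alpha+\gamma}(x)$,
so \eqref{eq:F3} and \eqref{eq:potential} give
\[
U^\lambda(z)=\log r+\log|z|
-\CT\Bigl[\frac{\sinh\gamma y}{\sinh\pi y}V(y)\Bigr](x).
\]
A convolution of positive even functions that decrease with $|x|$ is
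again such a function. Hence $U^\lambda(t-r\ee^{i\psi})$ increases
strictly for $0\le\psi\le\beta$, that is, along one half of $\Gamma$.
It also increases strictly for $\beta\le\psi\le\pi$, because the product
of the distances to the points $t-r\ee^{\pm i\psi'}\in\Gamma$ is
$2r^2(\cos\psi'-\cos\psi)$.

We finish with Kneser's argument. If $z_0$ were a critical point of
$U^\lambda$ in the disk, then $U^\lambda-U^\lambda(z_0)$ would have at
least four sectors of alternating sign at $z_0$. By the maximum
principle, each positive sector is joined to the boundary within the
positive set. That set meets the boundary in a single arc. Two positive
sectors can thus be joined so as to enclose a negative one, contrary to
the minimum principle. This proves (c).
\end{proof}

Since $U^\nu(P)=\log r$, equation \eqref{eq:T} also yields
\begin{equation}\label{eq:phi}
\phi(Z)=-\int_0^\infty\log|1-Z/\rho|\dd\nu(\rho)+\log|1-PZ|.
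\end{equation}

\begin{lem}[Examples]\label{lem:examples}
For $t<1$ close to $1$, we have $R_0(t)\ge r_*(t)$. For $0<t<1$, we
have $R(t)\ge\sqrt{1-t^2}$ and $R_0(t)\ge1-t$.
\end{lem}

\begin{proof}
Choose monic polynomials $Q_n$ of degree $n$, with zeros on $\Gamma$,
whose normalized zero counting measures tend to $\lambda$. Put
$p_n=Q_n-Q_n(t)$, and note that $|Q_n(t)|=r^n$. By
Lemma~\ref{lem:potentials}(b) and the minimum principle,
$U^\lambda(z)\ge\log r+\log|z|$ for $|z|\ge1$. By Rouch\'e's theorem,
all zeros of $p_n$ have modulus at most $1+o(1)$. In the disk
$|z-t|<r$, the functions $Q_n'/(nQ_n)$ converge locally uniformly to
$2\partial_zU^\lambda$. Lemma~\ref{lem:potentials}(c) therefore gives
$d_{p_n}(t)\ge r-o(1)$. A contraction with centre $t$ and ratio
$1-o(1)$ moves all zeros into the unit disk. Thus $R_0(t)\ge r$.

Next take polynomials whose zeros lie on the arc
$\{|z|=1,\ \Rea z\le t\}$, include both its endpoints, and are
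asymptotically distributed according to its equilibrium measure. Their
convex hulls contain $t$. Off the arc, the equilibrium potential is the
logarithm of the modulus of a conformal map, so it has no critical
point. As above, $d_p(t)\ge\sqrt{1-t^2}-o(1)$, since $\sqrt{1-t^2}$ is
the distance from $t$ to the arc.

Finally, $p(z)=(z-t)^n-(1-t)^m(z-t)$ has $d_p(t)=(1-t)n^{-1/m}$.
\end{proof}

\section{Reflection and large-degree limits}\label{sec:limits}

\subsection{Comparison with the reflected derivative}
Let $p\in\PP$. On the unit circle $\Rea(zp'/p)\ge n/2$ away from the
zeros, which gives the classical inequality
\begin{equation}\label{eq:circle}
|np(z)-zp'(z)|\le|p'(z)|,\qquad|z|=1.
\end{equation}
By the maximum principle, after cancelling common factors on the circle,
\begin{equation}\label{eq:reflection}
|np(z)-zp'(z)|\le n\prod_j|1-\overline{\zeta_j}z|,\qquad
|p(z)|\le2\prod_j|1-\overline{\zeta_j}z|,\qquad|z|\le1.
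\end{equation}
We shall also use the identity
\begin{equation}\label{eq:blaschke}
|1-\overline\zeta z|^2=|z-\zeta|^2+(1-|z|^2)(1-|\zeta|^2).
\end{equation}

The next lemma is a weak form of the polar inequality of
\cite{Maz26,Tao26}, as used in \cite[Section~3]{Zha26}.

\begin{lem}[The polar inequality]\label{lem:polar}
At a nonzero simple zero $a$ of $p\in\PP$ we have $\Delta>0$. Moreover,
either $\Delta\ge1/2$ or $n(1-|a|)\Delta\ge c$.
\end{lem}

\begin{proof}
If $a=1$ and $z_1,\dots,z_m$ are the other zeros, the Meir--Sharma
identity \cite{Mei69} gives
\begin{equation}\label{eq:MS}
\sum_j\Rea q_j=2\sum_j\Rea\frac1{1-z_j}\ge m,
\end{equation}
with equality only if all $|z_j|=1$. Thus $\Delta=2\Rea\mu-1\ge1$.

Let $0<|a|<1$ and $p_1=p/(z-a)$. Then
$|p_1(a)|\le|a|^m|p_1(1/\overline a)|$ by \eqref{eq:blaschke}.
Integrating $p'$ from $a$ to $1/\overline a$, we obtain
\[
1\le\int_0^1\prod_j|\overline a+(1-|a|^2)xq_j|\dd x.
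\]
The square of the $j$th factor is convex in $x$, with endpoint values
$|a|^2$ and $1+(1-|a|^2)(1-|\zeta_j|^2)|q_j|^2$. Put
$\ell=m(1-|a|^2)/2$. The arithmetic--geometric mean inequality gives
$1\le\int_0^1\exp(\ell((1+\Delta)x-1))\dd x$, that is,
\[
\ee^{\ell\Delta}-1-\ell\Delta\ge\ee^{-\ell}-1+\ell>0.
\]
Hence $\Delta>0$. If $\ell\Delta\to0$ along a sequence, then $\ell\to0$,
and comparison of the quadratic terms gives $\liminf\Delta\ge1$.
\end{proof}

The idea of testing a reflection inequality at the weighted centroid
$w$ is due to Zhang~\cite{Zha26}. We need the following asymptotic
version.

\begin{lem}[The weighted centroid]\label{lem:centroid}
If $nu\to\infty$, then
\[
p(w)=-(1+o(1))\frac{p'(a)}{m\mu},\qquad
m\bigl(u-(1-|w|^2)\Delta\bigr)\le2\log(3|\mu|).
\]
\end{lem}

\begin{proof}
The numbers $y_j=(a-w)q_j$ have mean $u$ and mean squared modulus $u$,
and
\[
p(w)=(w-a)p'(a)\int_0^1\prod_j(1-xy_j)\dd x.
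\]
The product has modulus at most $(1-2ux+ux^2)^{m/2}\le\ee^{-mux/2}$.
For $x=X/(mu)$ with $X$ fixed it tends to $\ee^{-X}$, because
$\sum xy_j=X$ and $\sum|xy_j|^2=X^2/(mu)\to0$. The integral is thus
$(1+o(1))/(mu)$, which proves the first assertion. Divide the second
inequality in \eqref{eq:reflection} by $|p'(a)|/n$. By
\eqref{eq:blaschke},
\[
\frac{1+o(1)}{|\mu|}\le2\prod_j|1-\overline{\zeta_j}w||q_j|
\le2\bigl(1-u+(1-|w|^2)\Delta\bigr)^{m/2}.
\]
Taking logarithms completes the proof.
\end{proof}

When $t$ is a zero of $p$, the next lemma is essentially
\cite[Lemma~3]{Bor26}, which builds on \cite[Theorem~1.10]{Tao22}.

\begin{lem}[Concentration at the origin]\label{lem:concentration}
Suppose that $n\to\infty$, $t\in H(p)$, $t$ tends to a limit in
$(0,1]$, and $\liminf d_p(t)\ge1$. Then
\[
t\to1,\qquad v:=\frac1m\sum_j|\zeta_j|^2\to0,\qquad|p(0)|^{1/n}\to1.
\]
\end{lem}

\begin{proof}
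Choose a zero $a$ with $\Rea a\ge t$. Since $\Rea\zeta_j\le t/2+o(1)$,
this zero is simple, $|q_j|\le C$, and $\Rea q_j\ge c$. Hence $u\ge c$.
We may assume that $a$ and $w$ converge, and that the normalized
counting measures of the critical points tend to a measure $\chi$.
Denote the limits of $t,a,w$ by $t_1,a_1,w_1$. Let $\langle\cdot\rangle$
be the mean with weight $|a_1-\zeta|^{-2}\dd\chi(\zeta)$.
Lemma~\ref{lem:centroid} gives the second inequality in
\[
0<|a_1-w_1|^2\le(1-|w_1|^2)\langle1-|\zeta|^2\rangle
\le\langle1-|\zeta|^2\rangle
\le t_1^2-2t_1\Rea w_1\le(t_1-\Rea w_1)^2\le|a_1-w_1|^2.
\]
The fourth holds because $|\zeta-t_1|\ge1$ on the support of $\chi$.
All the weak inequalities must be equalities. Thus $w_1=0$, $a_1=t_1$,
and $\chi$ is carried by the circle $|\zeta-t_1|=1$. Consequently,
$\int\zeta\dd\chi=0$ and $\int|\zeta|^2\dd\chi=1-t_1^2$.

Lemma~\ref{lem:centroid} now gives $|p(w)|^{1/n}\to1$, while the
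arithmetic--geometric mean inequality gives
$|p'(z)|^{2/n}\le|z|^2+1-t_1^2+o(1)$. Integration from $w$ shows that
$|p(z)|^{1/n}\to1$ for $|z|<t_1$. By \eqref{eq:reflection}, the harmonic
function $\int\log|1-\overline\zeta z|\dd\chi(\zeta)$ is nonnegative
there. It vanishes at $0$, hence in the whole unit disk. Therefore
$U^\chi(z)=\log|z|$ for $|z|>1$, and by continuation for
$\Rea z>t_1/2$. At $z=t_1$ this reads $0=\log t_1$. Thus $t_1=1$ and
$\int|\zeta|^2\dd\chi=0$.
\end{proof}

\subsection{Points near the origin}
As in \cite[Proposition~4]{Bor26}, we integrate $p'$ along directions
of descent. The maximum principle lets us avoid any analysis of saddle
points.

\begin{lem}[Absence of interior zeros]\label{lem:interior}
Suppose that $n\to\infty$, $\min_j|\zeta_j|\to1$, and
$\Rea\zeta_j\le\theta$ for all $j$, where $\theta<1$ is fixed. Then the
least modulus of a zero of $p$ tends to one.
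\end{lem}

\begin{proof}
Suppose that zeros $a$ tend to a point $a_1$ with $|a_1|<1$. We may
assume that $p''/(mp')\to Y$ locally uniformly in the unit disk. Since
$\Rea Y(z)>0$ for $\Rea z>\theta$, there is a circle $|z|=r_1$, with
$|a_1|<r_1<1$, on which $Y\ne0$. For a small fixed $\ell>0$ and $z$ on
this circle,
\[
|p'(z-x/Y(z))|\le|p'(z)|\ee^{-mx/2}\quad(0\le x\le\ell),\qquad
\frac{p'(z-X/(mY(z)))}{p'(z)}\to\ee^{-X}.
\]
By \eqref{eq:reflection} and \eqref{eq:blaschke},
$|p|\le\ee^{o(n)}|p'|$ on compact subsets of the disk. Thus
$p(z-\ell/Y(z))/p'(z)$ is exponentially small. Integration over
$0\le x\le\ell$ gives $mYp/p'\to1$ uniformly on the circle, hence also
inside it. This is impossible at $z=a$.
\end{proof}

\begin{lem}[Upper bounds near the origin]\label{lem:origin}
Fix $0<\theta<1$. For all sufficiently small $t>0$,
$R_0(t)\le1-\theta t$ and $R(t)^2\le1-\theta t^2$.
\end{lem}

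\begin{proof}
Consider a sequence with $t\to0$ and $t\in H(p)$ that violates one of
the two bounds. In either case $|\zeta_j|\ge1-2t$ for all $j$.
Schoenberg's inequality, proved in \cite{Mal05,Per03}, states that
\[
\sum_j|\zeta_j|^2\le\frac{n-2}n\sum_{p(z)=0}|z|^2+|b|^2.
\]
It gives $1-|b|^2\le4nt$. Since $t\in H(p)$, some zero has component at
most $t$ in the direction of $b$, so $n|b|\le n-1+t$. Hence
$n\ge ct^{-1/2}\to\infty$.

If $p(t)=0$ and $d_p(t)\ge1-\theta t$, then
$\Rea\zeta_j\le\theta+t/2$, contrary to Lemma~\ref{lem:interior}.

Suppose instead that $d_p(t)^2\ge1-\theta t^2$, so that
$0\le1-|\zeta_j|^2\le(1+\theta)t^2-2t\Rea\zeta_j$. Choose a zero $a$
with $\Rea a\ge t$. With constants depending on $\theta$, we have
\[
\Rea(a-\zeta_j)\ge ct,\qquad1-|\zeta_j|^2\le2t\Rea(a-\zeta_j).
\]
Thus $a$ is simple, and Lemma~\ref{lem:interior} gives
$\ell:=t+1-|a|\to0$. We also have $|a-\zeta_j|\ge1-|a|-2t$, so
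$|\mu|\le C/\ell$. Furthermore,
\[
\Delta\le2t\Rea\mu\le\frac{2tu}{|a-w|}\le Cu,\qquad
(1-|w|^2)\Delta\le2(1-|a|)\Delta+2|a-w|\Delta=o(u).
\]
Either alternative of Lemma~\ref{lem:polar} gives
$nu\ge cn\Delta\ge c\ell^{-1/2}$. Lemma~\ref{lem:centroid} then gives
$nu\le C\log(C/\ell)$, a contradiction.
\end{proof}

\section{Estimates at a corner}\label{sec:corner}

\subsection{A comparison in a sector}
For $\sigma\ge0$ and $\rho>0$, define
\begin{equation}\label{eq:M}
M_\sigma(\rho,Z)=
\begin{cases}
|Z-i\sigma|,&\rho<4\sigma,\\
\max\{|Z-\rho|,\ |Z-3i\rho/5|\},&\rho\ge4\sigma.
\end{cases}
\end{equation}
In Section~\ref{sec:exclusion} this quantity will replace the distance
$|Z-\rho|$. For $0\le\arg Z\le\pi/3$ we have
\begin{equation}\label{eq:M-lower}
M_\sigma(\rho,Z)\ge c(\rho+|Z|),
\end{equation}
because this sector makes an angle $\pi/6$ with the imaginary axis.
Also,
\begin{equation}\label{eq:switch}
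|Z-3i\rho/5|^2-|Z-\rho|^2
=\rho\bigl(2\Rea Z-\tfrac65\Ima Z-\tfrac{16}{25}\rho\bigr).
\end{equation}
Since $\sqrt3>5/3$, the maximum in \eqref{eq:M} equals $|Z-\rho|$
whenever $\arg Z$ is sufficiently close to $\pi/3$.

\begin{lem}[The model inequality]\label{lem:model}
Put
\[
\Psi_\sigma(Z)=\int_0^\infty
\log\frac{M_\sigma(\rho,Z)}\rho\,\rho^{-1/4}\dd\rho.
\]
Then $\Psi_0(Z)<0$ for $Z\ne0$ with $0\le\arg Z<\pi/3$, and $\Psi_1<0$
on the closed sector $0\le\arg Z\le\pi/3$, including its vertex.
\end{lem}

\begin{proof}
Both functions are subharmonic, continuous on the closed sector, and
$O(1+|Z|^{3/4})$. By the Phragm\'en--Lindel\"of principle and the strong
maximum principle, it suffices to examine the two bounding rays. We use
the standard integral
\begin{equation}\label{eq:mellin}
\int_0^\infty\log|1-Z/\rho|\,\rho^{k-1}\dd\rho
=\frac{\pi|Z|^k\cos(k(\pi-|\arg Z|))}{k\sin\pi k},\qquad0<k<1.
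\end{equation}

\emph{Step 1. The function $\Psi_0$.}
By \eqref{eq:switch} and \eqref{eq:mellin}, $\Psi_0=0$ for
$\arg Z=\pi/3$, and
\[
\Psi_0(1)=-\frac{4\pi}3+\int_0^{25/8}l(\rho)\rho^{-1/4}\dd\rho,\qquad
l(\rho)=\frac12\log\Bigl(1+\frac{9\rho^2}{25}\Bigr)-\log|1-\rho|.
\]
On $(0,1)$ the function $l$ increases. By Chebyshev's integral
inequality this interval contributes at most
$\frac43\int_0^1l\le\frac43(1+\frac3{50})<1.42$. The rest contributes at
most
\[
\int_1^{25/8}l(\rho)\dd\rho
=\log\frac{17}8-\frac12\log\frac{34}{25}+\frac53\arctan\frac35<1.6.
\]
Thus $\Psi_0(1)<-1$. By homogeneity, $\Psi_0(x)<-x^{3/4}$ for $x>0$.

\smallskip
\emph{Step 2. The function $\Psi_1$.}
The measure $\rho^{-1/4}\dd\rho$ on $[0,4]$ has mass
$m_0=8\sqrt2/3<4$. Writing $\langle\cdot\rangle$ for the corresponding
mean, we have
\[
\langle\log\rho\rangle=\log4-\frac43>0,\qquad
\langle\rho\rangle=\frac{12}7<\sqrt3.
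\]
Let $Z=x\ee^{i\pi/3}$. If $0\le x\le\sqrt3$, then $|Z-i|\le1$, and
$M_1=|Z-\rho|\le\rho$ for $\rho\ge4$. Hence
$\Psi_1(Z)\le-m_0\langle\log\rho\rangle<0$. If $x\ge\sqrt3$, we use
$1-y+y^2/3\le\ee^{-y}$ on $[0,1]$ and $1-y+y^2\ge\ee^{-y}$ on
$[0,\infty)$. As $\Psi_0(Z)=0$, these give
\[
\Psi_1(Z)=\frac{m_0}2\Bigl\langle
\log\frac{1-\sqrt3/x+1/x^2}{1-\rho/x+\rho^2/x^2}\Bigr\rangle
\le\frac{m_0}{2x}\bigl(\langle\rho\rangle-\sqrt3\bigr)<0.
\]
Now let $Z=x$ be real. If $0\le x\le1$, then $M_1=\rho-x$ for
$\rho\ge4$, and
\[
\Psi_1(x)<\frac{m_0}2\log(1+x^2)-x\int_4^\infty\rho^{-5/4}\dd\rho
\le m_0\Bigl(\frac{x^2}2-\frac{3x}4\Bigr)\le0.
\]
If $x\ge1$, Jensen's inequality in the variable $\log\rho$ gives
\[
\Psi_1(x)-\Psi_0(x)
\le\frac{m_0}2\Bigl\langle\log\frac{x^2+1}{x^2+9\rho^2/25}\Bigr\rangle
\le2\log\frac{x^2+1}{x^2+9/25}\le2\log\frac{25}{17}<1.
\]
Step~1 shows that $\Psi_1(x)<0$.
\end{proof}

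\begin{lem}[Comparison on the lune]\label{lem:transfer}
There is $\eta_0\in(0,1/4)$ with the following property. Suppose that
$0<\eps,\eta\le\eta_0$ and $0\le\sigma\le\eta/4$, and that
$(1-\eta_0)\nu\le\widetilde\nu\le(1+\eta_0)\nu$. Then
\[
K(Z):=\int_0^\eta\log\frac{M_\sigma(\rho,Z)}{|Z-\rho|}
\dd\widetilde\nu(\rho)\le(1-\eta_0)\phi(Z)
\qquad(Z\in T(L),\ |Z|\le1/2).
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta_0\to0$.
Both sides vanish if $Z=\sigma=0$. After passing to a subsequence, we
are in one of three cases.

\emph{Case 1: $\sigma/|Z|\to0$ and $\arg Z\to\pi/3$.}
By \eqref{eq:switch}, the integrand vanishes for $\rho\ge4\sigma$. For
$\rho<4\sigma$ it equals $(\rho-\sqrt3\sigma+o(\sigma))/(2|Z|)$. If
$\sigma>0$, the $\widetilde\nu$-mean of $\rho$ over $[0,4\sigma]$ is
$(12/7+o(1))\sigma$, by \eqref{eq:density}. Thus $K(Z)\le0$, whereas
$\phi(Z)\ge0$.

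\emph{Case 2: $|Z|\ge c$ and $\lim\arg Z<\pi/3$.}
Then $K(Z)\to0$, whereas $\phi(Z)\ge c$ by
Lemma~\ref{lem:potentials}(a).

\emph{Case 3: $Z\to0$, and either $Z/\sigma$ converges, or
$\sigma/|Z|\to0$ and $\lim\arg Z<\pi/3$.}
Put $(\ell,e)=(\sigma,1)$ in the first situation and $(\ell,e)=(|Z|,0)$
in the second. Then $Z/\ell\to W$, where $\Psi_e(W)<0$ by
Lemma~\ref{lem:model}. Substitute $\rho\mapsto\ell\rho$ in $K$ and in
\eqref{eq:phi}, and divide by $\nu_0\ell^\kappa$. The densities are
$O(\rho^{\kappa-1})$ and tend to $\rho^{-1/4}$. The integrands have only
logarithmic singularities and are $O(1/\rho)$ at infinity, so we may
pass to the limit. Extending the integral $K$ to $(0,\infty)$ can only
increase it. Therefore
\[
\limsup\frac{K(Z)-\phi(Z)}{\nu_0\ell^\kappa}\le\Psi_e(W)<0,\qquad
\frac{\eta_0\phi(Z)}{\nu_0\ell^\kappa}\to0.
\]
Each case contradicts $K(Z)>(1-\eta_0)\phi(Z)$.
\end{proof}

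\subsection{A perturbing measure}
For large $n$, put $\rho_1=n^{-9/10}$. Let $\tau=\tau_+-\tau_-$ be the
signed measure on $\Sigma$ in which $\tau_-$ is $\rho^{-4/3}\dd\rho$ on
$[\rho_1,1]$, and $\tau_+$ is the uniform measure of the same mass on
$[0,\rho_1/3]$. Since $\kappa<3/4$, equation \eqref{eq:density} gives
\begin{equation}\label{eq:tau-small}
n^{-1}|\tau|\le Cn^{-1}\rho_1^{-13/12}\nu=Cn^{-1/40}\nu.
\end{equation}

\begin{lem}[A gain near the corner]\label{lem:tau}
There is $B\in\mathbb C$ with $|B|\le C$ such that, for $\zeta\in L$ and
$Z=T(\zeta)$,
\[
U^\tau(\zeta)\le\Rea(B\zeta)+C|\zeta|^2
-c\,(|Z|+\rho_1)^{-1/3}\,\mathbf 1_{|Z|\le1/2}.
\]
\end{lem}

\begin{proof}
The measure $\tau$ has mass zero, and $\int\rho\dd|\tau|\le C$. Hence
$|\int\overline z^k\dd\tau(z)|\le Ck$. If $|\zeta|\le1/4$, then
$|Z|>1/2$, and the power series of $\log(1-\zeta\overline z)$ gives the
assertion with $B=-\int\overline z\dd\tau$.

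For $|\zeta|>1/4$, bounded terms can be absorbed in $C|\zeta|^2$. By
\eqref{eq:T}, $U^\tau(\zeta)=\int\log|Z-\rho|\dd\tau+O(1)$, and this is
bounded for $|Z|>1/2$. Let $|Z|\le1/2$. Since $0\le\arg Z\le\pi/3$, we
have $|Z-\rho|\le\max\{|Z|,\rho_1/3\}$ on the support of $\tau_+$. Thus
\[
-\int\log|Z-\rho|\dd\tau\ge
\int_{\rho_1}^1\log\frac{|Z-\rho|}{\max\{|Z|,\rho_1/3\}}
\,\rho^{-4/3}\dd\rho.
\]
If $|Z|\le\rho_1/3$, the logarithm is at least $\log2$ and we are done.
Otherwise consider
\[
x\longmapsto\int_x^\infty\log|1-\rho/Z|\,\rho^{-4/3}\dd\rho.
\]
This function first increases and then decreases. It is at least
$c|Z|^{-1/3}$ at $x=3|Z|$. The same holds at $x=0$, by
\eqref{eq:mellin} with $k=1/3$ and $\rho\mapsto1/\rho$. It therefore
holds at $x=\rho_1$. Finally, the range $\rho>1$ contributes
$O(\log(1/|Z|))$, which is at most $\frac c2|Z|^{-1/3}+C$.
\end{proof}

\section{Exclusion of a larger radius}\label{sec:exclusion}

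\subsection{The large-degree estimate}
Throughout this subsection we consider a sequence in $\PP$ with
\begin{equation}\label{eq:standing}
n\to\infty,\qquad0<\eps\to0,\qquad t\in H(p),\qquad d_p(t)\ge r=r_*(t).
\end{equation}
We shall show that no such sequence exists. By
Lemma~\ref{lem:concentration},
\[
\omega:=\eps+|b|+v\to0,\qquad N:=n|p(0)|=\ee^{o(n)}.
\]
Put $g(z)=np(z)-zp'(z)-np(0)$. Then $g(0)=0$ and $g'=p'E$, where
\begin{equation}\label{eq:E}
E(z)=m-\frac{zp''(z)}{p'(z)}=-\sum_j\frac{\zeta_j}{z-\zeta_j}
=-\frac{mb}z-\sum_j\frac{\zeta_j^2}{z(z-\zeta_j)}.
\end{equation}
Apply the arithmetic--geometric mean inequality to $p'$ and to each
$p'/(z-\zeta_j)$, and then the maximum principle to $g'$. This gives
\begin{equation}\label{eq:inner}
|p'(z)|\le(|z|+o(1))^n,\qquad|g(z)|\le\omega(|z|+o(1))^n,
\qquad\tfrac12\le|z|\le2.
\end{equation}
As in \cite[Section~4.2]{Bor26}, error terms have to carry a factor
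such as $\omega$, since $\eps$ may be arbitrarily small in terms of $n$.

\begin{lem}[Local asymptotics]\label{lem:local}
Fix $0<\ell\le1/4$. Uniformly for $3/4\le|z|\le5/4$ with
$d_p(z)\ge\ell$,
\[
|p'(z)|=(|z|+o(1))^n,\qquad|E(z)|+|E'(z)|=O(n\omega),\qquad
g(z)=zp'(z)\Bigl(\frac{E(z)}n+o(\omega)\Bigr).
\]
\end{lem}

\begin{proof}
The first two estimates follow from
$\log|1-\zeta_j/z|=-\Rea(\zeta_j/z)+O(|\zeta_j|^2)$ and \eqref{eq:E}.
They remain valid on the path of integration in
\[
g(z)=g(z\ee^{-\ell/4})
+\int_0^{\ell/4}z\ee^{-x}p'(z\ee^{-x})E(z\ee^{-x})\dd x.
\]
By \eqref{eq:inner}, the first term is $o(\omega|p'(z)|)$. The
logarithmic derivative of $\ee^{-x}p'(z\ee^{-x})$ is $-n+E=-n+o(n)$, and
$E(z\ee^{-x})=E(z)+O(n\omega x)$. Substitute $x=X/n$ and use dominated
convergence.
\end{proof}

\begin{lem}[A lower bound for the constant term]\label{lem:lower}
Under \eqref{eq:standing}, we have $\omega=O(\eps)$ and
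\[
\log|p(0)|\ge m\log r+(1-4c_*+o(1))\eps.
\]
\end{lem}

\begin{proof}
\emph{Step 1. The convex hull near $1$.}
Let $f=p-p(0)$. On the disk $|z-1|<1/4$, Lemma~\ref{lem:local} gives
\[
nf=zp'+g=zp'\bigl(1+E/n+o(\omega)\bigr).
\]
Thus $f$ has no zeros there, and $|f|^{1/n}\to|z|$. A suitable branch
$F=f^{1/n}$ tends to $z$ locally uniformly. In particular, $|F|^2$ is
convex on $|z-1|\le1/8$ and increases along the real diameter.

The zeros of $p$ in this disk are the points at which $F$ is an $n$th
root of $-p(0)$. By Hurwitz's theorem, every point of the unit circle
near $1$ is a limit of zeros of $p$. Let $t'\in[t,1]$ be the largest
real point of $H(p)$, and take a supporting line of $H(p)$ at $t'$.
These lines must tend to the line $\Rea z=1$. Hence $t'$ is a convex
combination of zeros that tend to $1$. At those zeros $|f|=|p(0)|$, so
$|f(t)|\le|f(t')|\le|p(0)|$. Consequently,
\begin{equation}\label{eq:lower}
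0\ge\log|p(0)|\ge\sum_j\log|t-\zeta_j|+\log t+\frac{\Rea E(t)}n+o(\omega).
\end{equation}

\smallskip
\emph{Step 2. The moments of the critical points.}
Fix $r_1<1$. By \eqref{eq:reflection} and \eqref{eq:inner}, the harmonic
function
\[
\sum_j\log|1-\overline{\zeta_j}z|-\log|p(0)|+\omega
\]
is nonnegative on $|z|\le r_1$. At the origin its gradient has length
$m|b|$, and its value is at most $m\log(1/r)+O(\omega)$ by
\eqref{eq:lower}. Harnack's inequality bounds the former by $2/r_1$
times the latter. As $r_1$ is arbitrary,
\begin{equation}\label{eq:b}
|b|\le2c_*\eps+o(\omega).
\end{equation}
By \eqref{eq:lower}, the nonnegative numbers $\log(|t-\zeta_j|/r)$ have
mean $O(\eps)+o(\omega)$. Therefore
\[
v=\frac1m\sum_j(|t-\zeta_j|^2-r^2)+r^2-t^2+2t\Rea b=O(\eps)+o(\omega).
\]
Together with \eqref{eq:b}, this proves $\omega=O(\eps)$.

\smallskip
\emph{Step 3. The term $E(t)$.}
Since $\Rea\zeta_j<t$, equations \eqref{eq:E} and \eqref{eq:b} give
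\[
\frac{\Rea E(t)}m
=1-\frac1m\sum_j\frac{t(t-\Rea\zeta_j)}{|t-\zeta_j|^2}
\ge1-\frac{t^2}{r^2}+\frac{t\Rea b}{r^2}
\ge(2-4c_*+o(1))\eps.
\]
Substitution in \eqref{eq:lower} proves the lemma.
\end{proof}

\begin{lem}[An upper bound for the constant term]\label{lem:upper}
Under \eqref{eq:standing}, we have $\log|p(0)|\le m\log r+o(\eps)$.
\end{lem}

\begin{proof}
Fix a small $\eta\in(0,\eta_0]$. Constants without a subscript do not
depend on $\eta$. Put
\[
Z_j=T(\zeta_j),\qquad J=\{j:|Z_j|\le1/2\},\qquad
S=\frac1n\sum_{j\in J}(|Z_j|+\rho_1)^{-1/3}.
\]
Since $|\zeta_j|\ge1/3$ for $j\in J$, Lemma~\ref{lem:lower} gives
$|J|=O(n\eps)$. Define $J'$ and $S'$ in the same way from the points
$\overline{\zeta_j}$; then $J\cap J'=\emptyset$. Let $\tau'$ be the
image of $\tau$ under conjugation, and set
\[
\widetilde\nu=\nu+\frac{\eta^{1/30}}n(\tau+\tau').
\]
By \eqref{eq:tau-small}, this is a probability measure on $\Sigma$
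whose density with respect to $\nu$ tends uniformly to one.

\smallskip
\emph{Step 1. A pointwise bound near the corner.}
For $|Z|\le1/4$, write
\[
p'(T(Z))=A(Z)\prod_{j\in J}(Z-Z_j),\qquad G(Z)=g(T(Z)).
\]
The critical points with $j\notin J$ are at distance at least $c$ from
$T(Z)$. By \eqref{eq:E},
\begin{equation}\label{eq:Gprime}
|G'(Z)|\le C|A(Z)|\prod_{j\in J}|Z-Z_j|\cdot
\Bigl(n\eps+\sum_{j\in J}\frac1{|Z-Z_j|}\Bigr).
\end{equation}
By \eqref{eq:T}, the same expansion as in \eqref{eq:E}, and
$|J|=O(n\eps)$, the gradient of $\log|A|-m\log|T|$ is $O(n\eps)$. For
$\Ima Z\ge0$ we have
$1-|T(Z)|^2=4\sin\alpha\,\Ima Z/|Z-\overline P|^2\ge2\Ima Z$, so
$|T(Z)|\le\ee^{-\Ima Z}$. It follows that
\begin{equation}\label{eq:decay}
|A(Z)|\le|A(\rho)|\ee^{-n\Ima Z/2}
\qquad(0<\rho\le\eta,\ |Z|\le1/4,\ |Z-\rho|\le5\Ima Z).
\end{equation}

Put $\delta=\min\{1/2,\ n^{0.72}(\eps+S)\}$, so that $\delta\ge\eps$.
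Let $\sigma\ge0$ be the least number such that
\begin{equation}\label{eq:stop}
|G(ix)|\le\delta N\ee^{-nx/4}\qquad(\sigma\le x\le\eta).
\end{equation}
By \eqref{eq:inner}, we have $\sigma\le\eta/4$. Write
$M_j=M_\sigma(\rho,Z_j)$. We claim that
\begin{equation}\label{eq:pointwise}
\log N\le\log|A(\rho)|+\sum_{j\in J}\log\Bigl(M_j+\frac Cn\Bigr)
+C\eps+C\delta\ee^{-n\rho/16}\qquad(0<\rho\le\eta).
\end{equation}

Suppose first that $\rho\ge4\sigma$. On the segment from $3i\rho/5$ to
$\rho$ we have $|Z-Z_j|\le M_j$, and \eqref{eq:decay} applies. When
multiplied out, the right-hand side of \eqref{eq:Gprime} increases with
each $|Z-Z_j|$. By \eqref{eq:circle}, $N\le|p'(T(\rho))|+|G(\rho)|$.
Integration of $G'$ along the segment therefore gives
\[
N-|G(3i\rho/5)|\le|A(\rho)|\prod_{j\in J}M_j\cdot
\Bigl(1+C\eps+\frac Cn\sum_{j\in J}\frac1{M_j}\Bigr)
\le\ee^{C\eps}|A(\rho)|\prod_{j\in J}\Bigl(M_j+\frac Cn\Bigr).
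\]
Now \eqref{eq:stop} at $x=3\rho/5$ proves \eqref{eq:pointwise}.

Suppose next that $\rho<4\sigma$. Then $\sigma>0$, so equality holds in
\eqref{eq:stop} at $x=\sigma$. Differentiating from the right gives
$|G'(i\sigma)|\ge\frac n4\delta N\ee^{-n\sigma/4}$. By
\eqref{eq:Gprime} and \eqref{eq:decay},
\begin{align*}
\delta N&\le C\ee^{-n\sigma/4}|A(\rho)|\prod_{j\in J}M_j\cdot
\Bigl(\eps+\frac1n\sum_{j\in J}\frac1{M_j}\Bigr)\\
&\le C\ee^{-n\rho/16}|A(\rho)|\prod_{j\in J}\Bigl(M_j+\frac1n\Bigr)\cdot
\min\Bigl\{1,\ \eps+\sum_{j\in J}\frac1{1+nM_j}\Bigr\}.
\end{align*}
For $x\ge0$ we have $(1+nx)^{-1}\le Cn^{-0.3}(x+\rho_1)^{-1/3}$, as one
sees by treating $x\le\rho_1$ and $x\ge\rho_1$ separately. By
\eqref{eq:M-lower}, the last sum is at most $Cn^{0.7}S$. If
$\delta<1/2$, the minimum is thus $o(\delta)$, and
$N\le|A(\rho)|\prod(M_j+1/n)$. If $\delta=1/2$, we bound the minimum by
one and use $\log x\le x$ for the factor $2C\ee^{-n\rho/16}$. In both
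cases \eqref{eq:pointwise} follows.

\smallskip
\emph{Step 2. Integration near the corner.}
On $(0,\eta]$ we have $\dd\widetilde\nu\le C\rho^{-0.26}\dd\rho$. The
last two terms of \eqref{eq:pointwise} therefore have integral at most
$C\eta^{0.74}\eps+Cn^{-0.02}(\eps+S)$. Moreover,
\[
\int_0^\eta\log\Bigl(1+\frac C{n(\rho+x)}\Bigr)\rho^{-0.26}\dd\rho
\le\frac{C\eta^{1/15}}n(x+\rho_1)^{-1/3}\qquad(x\ge0).
\]
For $x\ge\rho_1$ this follows from $\rho+x\ge\rho^{2/3}x^{1/3}$. For
$x\le\rho_1$ the integral is $O(n^{-0.74})$, whereas
$n^{-1}\rho_1^{-1/3}=n^{-0.7}$. We now integrate \eqref{eq:pointwise},
using \eqref{eq:M-lower} and Lemma~\ref{lem:transfer}. The result is
\begin{equation}\label{eq:corner}
\int_0^\eta\log\frac N{|p'(T(\rho))|}\dd\widetilde\nu(\rho)
\le(1-\eta_0)\sum_{j\in J}\phi(Z_j)+C\eta^{1/15}(\eps+S).
\end{equation}
By symmetry, the same estimate holds on $\rho\ge1/\eta$ with $J',S'$ in
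place of $J,S$.

\smallskip
\emph{Step 3. The rest of the arc.}
Let $z\in\Sigma_\eta:=T([\eta,1/\eta])$, and fix a small $\ell>0$,
depending on $\eta$.

Suppose that $d_p(z)\ge\ell$. For $|\psi|\le\pi/n$,
Lemma~\ref{lem:local} and \eqref{eq:E} give
\[
g(z\ee^{i\psi})=zp'(z)\Bigl(\frac{E(z)}n\ee^{in\psi}+o(\eps)\Bigr),
\qquad
|p'(z\ee^{i\psi})|=|p'(z)|\bigl(1+\psi\Ima E(z)+o(\eps)\bigr).
\]
By \eqref{eq:circle}, $|np(0)+g|\le|p'|$ at these points. Averaging over
$\psi$ yields $N\le(1+o(\eps))|p'(z)|$.

Suppose instead that exactly $k\ge1$ critical points satisfy
$|z-\zeta_j|<\ell$. Let $A_1$ be $p'$ with these $k$ factors removed. On
the segment from $z_0=(1-\ell/2)z$ to $z$, each removed factor has
modulus at most $2\ell$. There we also have
$\xi A_1'(\xi)/A_1(\xi)=n+o(n)$, because $v\to0$, and so
$|A_1(\xi)|\le|A_1(z)|\ee^{-n|z-\xi|/2}$. Hence
\[
n|p(z)-p(z_0)|\le2(2\ell)^k|A_1(z)|.
\]
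By \eqref{eq:circle}, $n|p(z)|\le2|p'(z)|\le2(2\ell)^k|A_1(z)|$. By
\eqref{eq:inner}, $n|p(z_0)|=(1+o(1))N$. Thus
$N\le5(2\ell)^k|A_1(z)|$, and
\[
\log\frac N{|p'(z)|}
\le\sum_{|z-\zeta_j|<\ell}\log\frac{10\ell}{|z-\zeta_j|}.
\]
After integration over $\Sigma_\eta$, each critical point within
distance $\ell$ of $\Sigma_\eta$ contributes at most $C_\eta\ell$. For
small $\ell$, such a point has $\phi(Z_j)\ge c_\eta$ by
Lemma~\ref{lem:potentials}(a). Choosing $\ell$ with
$C_\eta\ell\le\eta_0c_\eta$, we conclude that
\begin{equation}\label{eq:bulk}
\int_{\Sigma_\eta}\log\frac N{|p'|}\dd\widetilde\nu
\le\eta_0\sum_{j=1}^m\phi(Z_j)+o(\eps).
\end{equation}

\smallskip
\emph{Step 4. Comparison of the bounds.}
Adding \eqref{eq:corner}, its symmetric counterpart, and
\eqref{eq:bulk} gives
\[
\log N\le\int\log|p'|\dd\widetilde\nu+\sum_j\phi(Z_j)
+C\eta^{1/15}(\eps+S+S').
\]
By the definition of $\phi$, Lemma~\ref{lem:tau}, and $|b|+v=O(\eps)$,
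\[
\int\log|p'|\dd\widetilde\nu\le\log n+m\log r-\sum_j\phi(Z_j)
+\eta^{1/30}(C\eps-cS-cS').
\]
For small $\eta$, the total coefficient of $S+S'$ is negative. Hence
$\log|p(0)|\le m\log r+C\eta^{1/30}\eps$ for all sufficiently late terms
of the sequence. Since $\eta$ can be arbitrarily small, the lemma
follows.
\end{proof}

Since $1-4c_*>0$, Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that
\eqref{eq:standing} is impossible.

\subsection{The remaining degrees}
We quote two results. Rubinstein~\cite[Theorem~1]{Rub68} proved that if
$p\in\PP$ and $p(1)=0$, then $d_p(1)<1$ unless $p=z^n-1$.
Miller~\cite[Theorem~6]{Mil25} proved that, for each fixed $n$,
\begin{equation}\label{eq:miller}
d_p(a)\le1-\tfrac3{10}|a|(1-|a|)
\end{equation}
at every zero $a$ of $p\in\PP$ with $|a|$ sufficiently close to one.

\begin{lem}[Exclusion in a fixed degree]\label{lem:fixed}
Fix $n\ge2$. If $t<1$ is sufficiently close to $1$, then
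$d_p(t)<r_*(t)$ for every $p\in\PP$ of degree $n$ with $t\in H(p)$.
\end{lem}

\begin{proof}
Along a sequence of counterexamples with $t\to1$, Rubinstein's theorem
gives $p\to z^n-1$. Thus all $\zeta_j\to0$. Let $a$ be the zero that
tends to $1$. Every other zero $z$ satisfies $\Rea(a-z)\ge c|a-z|$, and
so $\Rea(a-t)\ge c|a-t|$. Consequently,
\[
|t-\zeta|=|a-\zeta|-(1+o(1))\Rea(a-t)
\qquad(\zeta\in\{0,\zeta_1,\dots,\zeta_m\}).
\]
It follows that $|a|\ge t$ and $d_p(t)\le d_p(a)-(|a|-t)/2$. By
\eqref{eq:miller}, $d_p(t)\le1-\eps/4<r_*(t)$, a contradiction.
\end{proof}

The last lemma is read off from Zhang's proof of
Theorem~\ref{thm:zhang}, and we claim no novelty for it.

\begin{lem}[Strict inequality]\label{lem:strict}
If $p\in\PP$, $\xi\in H(p)$, and $0<|\xi|<1$, then $d_p(\xi)<1$.
\end{lem}

\begin{proof}
The case $n=2$ is clear, so let $n\ge3$. Some zero $a$ satisfies
$\Rea(\xi\overline a)\ge|\xi|^2$; that is, $\xi$ lies in the closed disk
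$D_a$ with diameter $[0,a]$. If $a$ is multiple, then
$d_p(\xi)\le|\xi-a|<|a|\le1$. We may thus assume that $a$ is simple and,
after a rotation, that $0<a\le1$.

Let $a=1$, and suppose that $d_p(\xi)\ge1$. No critical point lies in
the interior of $D_1$, so $\Rea q_j\le1$ for all $j$. By \eqref{eq:MS},
all critical points lie on $\partial D_1$ and all zeros lie on the unit
circle. Every critical point must then equal $1-\xi$. The $n\ge3$ zeros
form a regular polygon centred at $1-\xi$, which forces $\xi=1$, a
contradiction.

Let $a<1$. The final proof in \cite[Section~6]{Zha26} shows that the
matrix
\[
\begin{pmatrix}s-1&a\Ima\mu\\a\Ima\mu&\Delta\end{pmatrix}
\]
is positive semidefinite. If it is positive definite, then
\cite[(2.3)--(2.5)]{Zha26} show that the mean of $|\xi-\zeta_j|^2$ with
weights $|q_j|^2$ is less than one, and we are done.

Suppose that it is singular. Then $s\ge1$ and
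$(s-1)\Delta=a^2(\Ima\mu)^2$, and $\Delta>0$ by Lemma~\ref{lem:polar}.
Also $\mu\ne0$, since otherwise $\Delta=(1-a^2)s-1>0$ would make the
matrix definite. The proof of \cite[Lemma~3.1]{Zha26} uses its
hypothesis only to secure these four facts, with $s$ replaced by some
$\widehat s\ge s$. It therefore applies with $\widehat s=s$, and it
produces parameters satisfying both of \cite[(3.3), (3.4)]{Zha26}. No
such parameters exist, by \cite[Lemmas~6.1 and~6.2]{Zha26} and the
discussion after \cite[Lemma~3.2]{Zha26}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence with $0<\eps\to0$, $t\in H(p)$, and
$d_p(t)\ge r_*(t)$. By Lemma~\ref{lem:fixed}, the degrees tend to
infinity. Then \eqref{eq:standing} holds, which we have shown to be
impossible. Hence there is $t_0<1$ such that $d_p(t)<r_*(t)$ whenever
$p\in\PP$, $t\in H(p)$, and $t_0\le t<1$. Together with
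Lemmas~\ref{lem:rstar} and~\ref{lem:examples}, this proves (ii).

Part (iii) follows from Lemmas~\ref{lem:examples} and~\ref{lem:origin}.

Part (i) holds for $|\xi|=0$ by the Gauss--Lucas theorem, and for
$|\xi|=1$ by Rubinstein's theorem. If it fails for every $c>0$, there is
a sequence with $0<t<1$, $t\in H(p)$, and
$1-d_p(t)\le o(t^2(1-t))$. By (ii) and (iii), we may assume that
$t\to t_1\in(0,1)$. By Lemma~\ref{lem:concentration}, the degrees are
bounded. A subsequence then converges to some $p_1\in\PP$ with
$t_1\in H(p_1)$ and $d_{p_1}(t_1)\ge1$. This contradicts
Lemma~\ref{lem:strict}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:miller}]
The inequality follows from Theorem~\ref{thm:main}(ii) and
Lemma~\ref{lem:rstar}, and from Rubinstein's theorem when $|\xi|=1$.
The constant is optimal because $(1-R_0(t))/(t(1-t))\to c_*$ as
$t\to1$.
\end{proof}

\end{document}
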